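\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\perm}{perm}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}

\title{Approximating the Permanent via Block Determinants:\\ A Barrier for Every Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permanent of an $n\times n$ nonnegative matrix can be estimated by giving its entries random signs and taking a determinant. The error is exponential in $n$. A long line of work has replaced the signs by elements of larger and larger algebras, in the hope of bringing the error down to $(1+\eps)^n$. The Cayley determinant would achieve this, but it is hard to compute. What Gaussian elimination computes over the $d\times d$ matrices is the \emph{block determinant}, and the classical real, complex and quaternionic estimators are all of this kind.

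We show that no algebra makes this estimator work. There is an absolute constant $b>1$ such that, for every $d$ and every symmetric distribution on $d\times d$ matrices with finite moments, there are inputs on which the estimate is wrong by a factor $b^n$ with probability tending to $1$. For unitary entries, an exponential error persists even if $d$ grows with $n$ and the entries are correlated in an arbitrary way.

The proof has two halves. On dense inputs, we use invariant theory to show that the determinant measures the operator-scaling capacity of the distribution. This forces an accurate estimator to be nearly unitary after a change of basis. On sparse inputs, accuracy then forces the product of the entries around each cycle to be nearly a square root of $-1$. Seven cycles in $K_{3,3}$ cannot all meet this requirement in any associative algebra of matrices.
\end{abstract}

\section{Introduction}
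\label{sec:intro}

For a nonnegative $n\times n$ matrix $A$, the quantity $\perm A=\sum_{\pi\in S_n}\prod_i A_{i,\pi i}$ is the total weight of the perfect matchings in the bipartite graph that $A$ describes. It is \#P-hard to compute~\cite{Val}, but it can be approximated in randomized polynomial time with a Markov chain~\cite{JSV,CGVY}. Deterministic algorithms based on convex optimization have recently reached a factor of $(1+\eps)^n$, and even $\e^{o(n)}$~\cite{DJ,KLM}.

There is an older and much simpler idea. Godsil and Gutman~\cite{GG} noticed that if $M_{ij}=\rho_{ij}\sqrt{A_{ij}}$ with independent random signs $\rho_{ij}$, then $\abs{\det M}^2$ has mean $\perm A$. Its \emph{critical ratio}, the second moment over the squared mean, is at most $3^{n/2}$. Karmarkar, Karp, Lipton, Lov\'asz and Luby~\cite{KKLLL} lowered this bound to $2^{n/2}$ with complex $\rho_{ij}$. Barvinok~\cite{Bar99} showed that real, complex and quaternionic Gaussians give successively better exponential approximations. Chien, Rasmussen and Sinclair~\cite{CRS} reached a critical ratio of $(3/2)^{n/2}$ with the quaternions. This progression suggests that a large enough algebra should make the base of the exponential as close to $1$ as we like.

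If computation were free, it would. The Cayley determinant has critical ratio $(1+\eps)^n$ over large Clifford algebras~\cite{CRS}. Moore and Russell~\cite{MR} proved the same for the algebra $\alg_d$ of complex $d\times d$ matrices, with $\eps=O(1/d)$. However, the Cayley determinant is as hard as the permanent already over $\alg_2$~\cite{AS,CHSS,Bla}. Barvinok's symmetrized determinant~\cite{Bar00} is easy for constant $d$, but then its critical ratio is at least $2^n/n^{O(d)}$~\cite{MR}; for polynomial $d$ it too is hard~\cite{AS}.

The quaternionic algorithm of~\cite{CRS} avoids these difficulties by using the determinant that Gaussian elimination produces. Chien, Harsha, Sinclair and Srinivasan~\cite{CHSS} asked whether the estimator can be modified in a similar way for matrix algebras. The direct generalization is the following. Given $\rho_{ij}\in\alg_d$, let $M(A)$ be the $nd\times nd$ matrix whose $(i,j)$ block is $\sqrt{A_{ij}}\,\rho_{ij}$, and set
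\begin{equation}
\label{eq:X}
X(A)=\abs{\det M(A)}^{2/d}\,.
\end{equation}
The exponent is the only one for which $X$ scales as the permanent does. We can compute $X$ in time polynomial in $n$ and $d$. The estimators of~\cite{GG,KKLLL,Bar99} and the quaternionic estimator of~\cite{CRS} are special cases with $d\le2$. Any finite-dimensional real or complex algebra fits into~\eqref{eq:X} once we choose a representation of it. A normalizing factor $\kappa^n$ adds nothing, since we can absorb it into the $\rho_{ij}$.

For a matrix $Z$ with $d$ rows we write $\norm Z^2=\frac1d\tr ZZ^\dagger$. A distribution $\D$ on $\alg_d$ is \emph{symmetric} if $\rho$ and $-\rho$ are equally distributed, and has \emph{finite moments} if $\Exp\norm\rho^p<\infty$ for all $p$. Our main result is that no choice of $d$ and $\D$ brings the base of the error near $1$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $b>1$ with the following property. Let $d\ge1$, and draw the $\rho_{ij}$ independently from any symmetric distribution on $\alg_d$ with finite moments. Then there is a sequence of nonnegative matrices $A$, with positive permanents and sizes $n\to\infty$, such that
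\[
\Pr\left[\,b^{-n}\perm A\le X(A)\le b^n\perm A\,\right]\longrightarrow0\,.
\]
\end{theorem}

The same barrier holds for the critical ratio.

\begin{corollary}
\label{cor:ratio}
Under the same hypotheses, there are $\{0,1\}$ matrices $A$ of arbitrarily large size $n$ for which either $\Exp[X]$ lies outside $[b^{-n}\perm A,\,b^n\perm A]$, or $\Exp[X^2]/\Exp[X]^2\ge b^n$.
\end{corollary}

When the entries come from a group of unitary matrices, we need no independence or symmetry, and $d$ may depend on $n$.

\begin{theorem}
\label{thm:unitary}
Fix an integer $\ell\ge2$. For every $n$ and $d$, every joint distribution of unitary matrices $\rho_{ij}\in\alg_d$, and every $\kappa>0$, there is a nonnegative $n\times n$ matrix $A$ with positive permanent such that
\[
\Pr\left[\,\abs{\log\frac{\kappa X(A)}{\perm A}}\le\frac{n}{2100\,\ell^2}\,\right]\le\frac{2}{\ell+1}+o(1)\,,
\]
where the $o(1)$ depends only on $n$.
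\end{theorem}

Theorem~\ref{thm:main} follows from two results that pull in opposite directions. The first says that with the customary normalization $\Exp\norm\rho^2=1$, the estimate is too small on a disjoint union of edges, of $4$-cycles, or of $6$-cycles. It holds uniformly in $d$.

\begin{theorem}
\label{thm:sparse}
There is an absolute constant $\theta<1$ with the following property. Draw the $\rho_{ij}$ independently from a symmetric distribution on $\alg_d$ with $\Exp\norm\rho^2\le1$. Then for every $n$ divisible by $6$ there is a $\{0,1\}$ matrix $A$ with positive permanent such that $\Exp\sqrt{X(A)}\le\theta^n\sqrt{\perm A}$.
\end{theorem}

The second says that we cannot repair this by scaling the entries up. Define the covariance map of $\D$ and its \emph{capacity}, in the sense of Gurvits~\cite{Gur}, by
\begin{equation}
\label{eq:K}
\Phi(Z)=\Exp[\rho Z\rho^\dagger]\,,\qquad
K=\inf_{Z\succ0}\left(\frac{\det\Phi(Z)}{\det Z}\right)^{1/d}.
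\end{equation}

\begin{theorem}
\label{thm:dense}
Draw the $\rho_{ij}$ independently from a distribution on $\alg_d$ with mean zero, finite moments, and $\Exp\log\abs{\det\rho}>-\infty$. For every $\eps>0$ there are $N>1/\eps$ and an $N\times N$ matrix $A$ with positive entries such that
\[
\Pr\left[X(A)\ge(K\e^{-\eps})^N\perm A\right]\ge1-\eps\,.
\]
\end{theorem}

As far as we know, earlier lower bounds concern one estimator or one parametrized family at a time~\cite{KKLLL,MR,RZ}. Ours hold for all algebras and distributions at once. They are impossibility results and give no new algorithm. The constant $b$ that our proof gives is tiny, about $1+10^{-13}$. For the Haar measure on a compact group containing $-1$, a short argument gives the base $1.07$.

Several ideas here have clear precedents. The graph $K_{3,3}$ is the classical obstruction to converting a permanent into a determinant by changing signs~\cite{Pol,Lit}. The appearance of Clifford relations in determinantal representations of powers of quadrics goes back at least to Netzer and Thom~\cite{NT}. For $d=1$, concentration on dense inputs is studied in~\cite{FRZ,CV,RZ}. Mai and Speicher~\cite{MS} showed that capacity gives the Fuglede--Kadison determinant of a matrix-valued semicircular operator. Theorem~\ref{thm:dense} is a finite-dimensional, non-Gaussian counterpart of their formula. It does not follow from that formula, since a few tiny singular values could destroy a finite determinant.

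In Section~\ref{sec:cycle} we evaluate the estimator on a single cycle. Section~\ref{sec:unitary} gives the seven-cycle obstruction and proves Theorem~\ref{thm:unitary}, and Section~\ref{sec:normalized} extends it to nonunitary entries, proving Theorem~\ref{thm:sparse}. Section~\ref{sec:moments} bounds the moments of the determinant on the complete graph. Section~\ref{sec:typical} converts these bounds into Theorem~\ref{thm:dense}, and then proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ratio}. Section~\ref{sec:conclusion} describes what remains open.

\section{The estimator on a cycle}
\label{sec:cycle}

In this section and the next, the $\rho_{ij}$ are unitary. Let $C$ be a cycle that visits rows and columns $i_1,j_1,\dots,i_k,j_k$ in that order, where $k\ge2$. Its \emph{holonomy} is
\[
U_C=\rho_{i_1j_1}\rho_{i_2j_1}^\dagger\,\rho_{i_2j_2}\rho_{i_3j_2}^\dagger\cdots\rho_{i_kj_k}\rho_{i_1j_k}^\dagger\,.
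\]
Let $x_1,\dots,x_d\in[-1,1]$ be the real parts of the eigenvalues of $(-1)^{k-1}U_C$, and define
\[
q(C)=\frac1d\sum_a x_a^2=\frac14\bigl\|U_C+U_C^\dagger\bigr\|^2\,.
\]
Thus $q(C)=0$ exactly when $U_C^2=-1$. The $x_a$ do not change if we start the cycle at another row, reverse it, or multiply block rows on the left and block columns on the right by unitaries.

Let $B_C(t)$ be the $k\times k$ matrix that gives weight $t^2$ to the edge $(i_1,j_k)$, weight $1$ to the other edges of $C$, and weight $0$ to everything else. Its permanent is $1+t^2$.

\begin{lemma}
\label{lem:cycle}
With $s=2t/(1+t^2)$, we have
\begin{equation}
\label{eq:cycle}
\frac{X(B_C(t))}{\perm B_C(t)}=\prod_a(1+sx_a)^{1/d}\,.
\end{equation}
Moreover, if $k\le3$, $0<\mu\le1/10$ and $M=M(B_C(1))$, then
\begin{equation}
\label{eq:cycle-reg}
\det(M^\dagger M+\mu)\le\prod_a(2+10\mu+2x_a)\,.
\end{equation}
\end{lemma}

\begin{proof}
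Multiply rows and columns by unitaries so that all the blocks on $C$ but one become the identity, and diagonalize the remaining one. The matrix splits into $d$ scalar matrices $1+S$. Here $S$ is a weighted cyclic shift with $S^k=t\omega$, where $\abs\omega=1$ and $(-1)^{k-1}\operatorname{Re}\omega=x_a$. Since $\det(1+S)=1+(-1)^{k-1}t\omega$ has squared modulus $1+t^2+2tx_a$, we get~\eqref{eq:cycle}.

If $t=1$ then $S$ is unitary, and its eigenvalues are the $k$th roots of $\omega$. Writing $2+\mu=y+1/y$,
\[
\det\bigl((1+S)^\dagger(1+S)+\mu\bigr)=\prod_{\zeta^k=\omega}(y+\zeta)\Bigl(1+\frac1{y\zeta}\Bigr)=y^k+y^{-k}+2x_a\,.
\]
Finally, $y^k+y^{-k}$ is $2+4\mu+\mu^2$ for $k=2$, and $2+9\mu+6\mu^2+\mu^3$ for $k=3$.
\end{proof}

So the estimator is exact on $C$ for all $t$ precisely when $U_C^2=-1$. Both $X$ and the permanent are multiplicative over direct sums, so any constant error on a short cycle can be made exponential. This already settles the case of the Haar measure.

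\begin{proposition}
\label{prop:haar}
Let the $\rho_{ij}$ be independent and Haar distributed on a closed subgroup of $\U(d)$ that contains $-1$. Then $X$ is exact on the identity matrix. If $A$ is the direct sum of $n/2$ all-ones $2\times2$ matrices, then $X(A)\le1.07^{-n}\perm A$ with probability tending to $1$.
\end{proposition}

\begin{proof}
The first claim is clear. The holonomy $U$ of a $4$-cycle $C$ is Haar distributed. For an irreducible character $\chi$, the Frobenius--Schur indicator $\Exp\chi(U^2)$ lies in $\{1,0,-1\}$, and it can equal $-1$ only in even dimension. Hence $\frac1d\Exp\tr U^2\ge-\frac12$, that is, $\Exp q(C)\ge\frac14$. Since $U$ and $-U$ are equally distributed, Jensen's inequality gives
\[
\Exp\log\frac{X(B_C(1))}{2}=\frac1{2d}\Exp\sum_a\log(1-x_a^2)\le\frac12\log\frac34\,.
\]
The law of large numbers finishes the proof, as $(4/3)^{1/4}>1.07$.
\end{proof}

The bound $\Exp q(C)\ge\frac14$ is attained by the unit quaternions. In this sense, the progression from the reals to the complex numbers to the quaternions has already reached its end.

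\section{The unitary case}
\label{sec:unitary}

Other distributions, and correlated ones in particular, can make many holonomies square to $-1$. They cannot do so for all of them. Consider $K_{3,3}$ with the edge $(3,3)$ removed. It has seven cycles, five of length $4$ and two of length $6$.

\begin{lemma}
\label{lem:seven}
For any unitary matrices $\rho_{ij}$ of any dimension, these seven cycles satisfy $\sum_Cq(C)\ge1/6$.
\end{lemma}

\begin{proof}
We may assume that the blocks in the first row and first column are the identity. Write $u=\rho_{22}$, $v=\rho_{23}$ and $w=\rho_{32}$. Up to conjugation and inversion, the holonomies of the $4$-cycles are $u$, $v$, $w$, $vu^\dagger$ and $uw^\dagger$. Those of the $6$-cycles are $w^\dagger v$ and $T=wu^\dagger v$.

Let $\delta(U)=\norm{U+U^\dagger}$. Replacing a factor $U$ by $-U^\dagger$, or $U^\dagger$ by $-U$, in a product of unitaries changes the product by exactly $\delta(U)$ in norm. Consider the chain
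\[
T^\dagger=v^\dagger(uw^\dagger)\;\to\;-(v^\dagger w)u^\dagger\;\to\;w^\dagger(vu^\dagger)\;\to\;-w^\dagger uv^\dagger\;\to\;wu^\dagger v=T\,,
\]
whose last step makes three replacements. It shows that
\[
\bigl\|T^\dagger-T\bigr\|\le\delta(uw^\dagger)+\delta(w^\dagger v)+\delta(vu^\dagger)+\delta(w)+\delta(u)+\delta(v)\,.
\]
On the other hand, $\|T^\dagger-T\|^2+\delta(T)^2=4$. By Cauchy--Schwarz, $4\le6\sum_C\delta(U_C)^2=24\sum_Cq(C)$.
\end{proof}

In other words, three anticommuting square roots of $-1$ have a product whose square is $+1$. The octonions escape this fact only by giving up associativity.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Choose $m=\lfloor n/3\rfloor$ disjoint $3\times3$ diagonal blocks. In each of them, pick one of the seven cycles uniformly and independently. Given $s\in[0,1]$, let $t\in[0,1]$ satisfy $s=2t/(1+t^2)$. Let $A(s)$ consist of $B_C(t)$ on each chosen cycle, together with $1$s on a perfect matching of the remaining rows and columns. By~\eqref{eq:cycle},
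\[
h(s):=\log\frac{\kappa X(A(s))}{\perm A(s)}=\log\kappa+\sum_C\frac1d\sum_a\log(1+sx_a)\,.
\]
Thus $h''\le-Q/4$ on $[0,1)$, where $Q=\sum_Cq(C)$. Given the $\rho_{ij}$, Lemma~\ref{lem:seven} shows that $Q$ is a sum of $m$ independent variables in $[0,1]$, each with mean at least $1/42$. By Hoeffding's inequality, $Q\ge m/43$ except with probability $\e^{-\Omega(n)}$.

Let $s_1<s_2<s_3$ be any three of the points $0,1/\ell,\dots,1$ at which $h$ is finite. Then $h(s_2)$ exceeds the linear interpolation of $h(s_1)$ and $h(s_3)$ by at least $Q/(8\ell^2)$. So when $Q\ge m/43$ and $n$ is large, one of the three points has
\[
\abs h\ge\frac{Q}{16\ell^2}\ge\frac{m}{688\,\ell^2}>\frac{n}{2100\,\ell^2}\,.
\]
Hence the estimator meets the stated accuracy on at most two of these $\ell+1$ matrices. Averaging over the cycles and over $s$ gives a fixed $A$ as required.
\end{proof}

\section{The normalized case}
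\label{sec:normalized}

We now drop unitarity. If the entries are far from unitary, the estimator loses on the identity matrix. If they are close to unitary, it loses on one of the seven cycles.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\theta=1-10^{-12}/2$. By independence, it suffices to find a $k\times k$ matrix $B$ of $0$s and $1$s, with $k\le3$ and $\perm B>0$, such that $\Exp\sqrt{X(B)}\le\theta^k\sqrt{\perm B}$. We can then take a direct sum of copies of $B$.

Write $\rho=u(\rho^\dagger\rho)^{1/2}$ with $u$ unitary. After multiplying both by an independent random sign, we may assume that $(\rho,u)$ and $(-\rho,-u)$ are equally distributed. Put $\eta=\Exp\norm{\rho-u}^2$. If $\bar\sigma$ is the average singular value of $\rho$, then $\norm{\rho-u}^2=\norm\rho^2-2\bar\sigma+1$. Therefore
\[
\Exp\abs{\det\rho}^{1/d}\le\Exp\bar\sigma\le1-\eta/2\,,
\]
and if $\eta\ge10^{-12}$ we can take $B=(1)$.

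Suppose then that $\eta<10^{-12}$. Applying Lemma~\ref{lem:seven} to the $u_{ij}$ gives a cycle $C$, with $k=2$ or $3$, for which $\Exp q(C)\ge1/42$. Let $B=B_C(1)$, so that $\perm B=2$. Let $M=M(B)$, and let $M'$ be the same matrix built from the $u_{ij}$. Put $\mu=10^{-4}$ and $W=(M'^\dagger M'+\mu)^{-1/2}$.

Write $M_i$ and $M_i'$ for the $i$th block rows, and let $e_i=\norm{M_i-M_i'}$. The $e_i$ are independent, and $\Exp e_i\le\sqrt{2\eta}$. Since $M'W$ is a contraction and $W\preceq\mu^{-1/2}$, we have $\norm{M_iW}\le1+e_i/\sqrt\mu$. Fischer's inequality and the AM--GM inequality give $\abs{\det MW}^{1/d}\le\prod_i\norm{M_iW}$. Bounding $1/\det W$ by~\eqref{eq:cycle-reg} and using AM--GM again,
\[
\sqrt{X(B)}\le H\prod_{i=1}^k\left(1+\frac{e_i}{\sqrt\mu}\right)\,,
\qquad\text{where}\quad H=\frac1d\sum_a\sqrt{2.001+2x_a}\le3\,.
\]
Changing the sign of one block changes the signs of all the $x_a$. Since $\frac12(\sqrt{1+z}+\sqrt{1-z})\le1-z^2/8$ for $\abs z\le1$, it follows that
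\[
\Exp H\le\sqrt{2.001}\left(1-\frac{\Exp q(C)}{2\cdot2.001^2}\right)\le0.998\sqrt2\,.
\]
We conclude that
\[
\Exp\sqrt{X(B)}\le\Exp H+3\left(\bigl(1+\sqrt{2\eta/\mu}\,\bigr)^3-1\right)\le0.999\sqrt2\le\theta^k\sqrt{\perm B}\,.\qedhere
\]
\end{proof}

\section{The moments on the complete graph}
\label{sec:moments}

In this section, the $\rho_{ij}$ are independent samples from a distribution $\D$ with mean zero and finite moments. Since $\det^{1/d}$ is concave on positive semidefinite matrices, $\Exp\abs{\det\rho}^{2/d}\le K$. In particular $K=0$ only if $\rho$ is almost surely singular. We assume from now on that $K>0$.

The capacity is the best normalization that a change of basis can achieve.

\begin{lemma}
\label{lem:basis}
There are numbers $K'\ge K$ arbitrarily close to $K$, and matrices $g,h\in\alg_d$, such that replacing every $\rho_{ij}$ by $g\rho_{ij}h$ leaves $X$ unchanged and makes $\Exp[\rho\rho^\dagger]$ equal to $K'$ times the identity.
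\end{lemma}

\begin{proof}
Take $Z$ nearly optimal in~\eqref{eq:K}, with value $K'$. Set $h=Z^{1/2}$ and $g=\sqrt{K'}\,\Phi(Z)^{-1/2}$. Then $\det g\det h=1$ and $g\Phi(Z)g^\dagger=K'$.
\end{proof}

Let $J_n$ be the all-ones matrix, let $Y=M(J_n)$, and let $f=\abs{\det Y}^2=X(J_n)^d$.

\begin{lemma}
\label{lem:moments}
For every $\gamma>0$ there are infinitely many $n$ such that
\[
\Exp f\ge(n!\,K^n)^d\,\e^{-\gamma n}\qquad\text{and}\qquad\Exp f^2\le(n!\,K^n)^{2d}\,\e^{\gamma n}\,.
\]
\end{lemma}

The upper bound holds for all large $n$, and we prove it first.

\begin{proof}[Proof of the upper bound]
Change basis as in Lemma~\ref{lem:basis}. Let $V_1,\dots,V_n$ be the block columns of $Y$. Then $f=\prod_j\det(V_j^\dagger P_jV_j)$, where $P_j$ projects onto the orthogonal complement of the earlier columns. Unless those columns are dependent, in which case $f=0$, the rank of $P_j$ is $rd$ with $r=n-j+1$.

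Fix a projection $P$ of rank $rd$, with blocks $P_{ik}$, and let $V$ be a fresh block column with entries $\rho_i$. Then $\det(V^\dagger PV)\le Q^d$, where
\[
Q=\frac1d\sum_{i,k}\tr\rho_i^\dagger P_{ik}\rho_k\,.
\]
The mean of $Q$ is $K'r$. The terms belonging to different unordered pairs $\{i,k\}$ are uncorrelated, so its variance is $O(\tr P^2)=O(r)$. Here the constants may depend on $\D$ and on the basis, but not on $n$ or $P$. By Lemma~\ref{lem:hyper} in Appendix~\ref{app:hyper}, $\Exp Q^{2d}\le(K'r+O(\sqrt r))^{2d}$. Multiplying over $r$ gives $\Exp f^2\le(n!\,K'^n)^{2d}\e^{O(\sqrt n)}$, and we take $K'$ close to $K$.
\end{proof}

For the lower bound we use two published results. The \emph{mixed discriminant} of $d$ matrices in $\alg_d$ is
\[
D(A_1,\dots,A_d)=\sum_{\sigma,\sigma'\in S_d}(-1)^{\sigma\sigma'}\prod_s(A_s)_{\sigma s,\sigma's}\,.
\]
It is symmetric and multilinear. G\aa rding's inequality~\cite{Gar} says that for positive definite $A_s$,
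\begin{equation}
\label{eq:garding}
D(A_1,\dots,A_d)\ge d!\prod_s(\det A_s)^{1/d}\,.
\end{equation}
The second result is due to Zhang~\cite{Zha}, in the form given by Franks and Walter~\cite[Theorem~1.1]{FW}. Let $\pi$ be a finite-dimensional rational representation of a connected complex reductive group $G$. Suppose it is unitary on a maximal compact subgroup, and let $dU$ be the Haar probability measure of that subgroup. Then for every vector $v$,
\begin{equation}
\label{eq:FW}
\limsup_{m\to\infty}\left(\int\langle v,\pi(U)v\rangle^m\,dU\right)^{1/m}=\inf_{g\in G}\,\langle\pi(g)v,\pi(g)v\rangle\,.
\end{equation}
The integral is the squared length of the invariant part of $v^{\otimes m}$, so it is nonnegative.

\begin{proof}[Proof of the lower bound]
Let $S\subseteq[n]\times[n]$ have exactly $d$ elements in each row and each column. Write $S_i$ for the set of columns that occur in row $i$. Let $c_S$ be the part of $\det Y$ that is linear in each block $\rho_{ij}$ with $(i,j)\in S$. Since $\abs S=nd$, every other monomial of $\det Y$ omits one of these blocks. The blocks are independent with mean zero, so all such monomials are orthogonal to $c_S$. Therefore
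\begin{equation}
\label{eq:bessel}
\Exp f\ge\sum_S\Exp\abs{c_S}^2\,.
\end{equation}

A monomial of $c_S$ chooses an entry $(\alpha(e),\beta(e))$ from each block $e\in S$. The labels $\alpha$ form a permutation of $[d]$ along each row of $S$, and the labels $\beta$ do so along each column. Up to a sign that depends only on $S$, the sign of the monomial is the product of the signs of these $2n$ permutations. To compute $\Exp\abs{c_S}^2$ we sum over two such labelings, $(\alpha,\beta)$ and $(\alpha',\beta')$. Each block contributes a covariance $\Exp[\rho_{\alpha\beta}\bar\rho_{\alpha'\beta'}]$, which is the coefficient of $Z_{\beta\beta'}$ in $\Phi(Z)_{\alpha\alpha'}$.

Introduce a matrix $Z_j$ of variables for each column $j$. The signed sum over $\alpha,\alpha'$ in row $i$ is a mixed discriminant of the $\Phi(Z_j)$. The signed sum over $\beta,\beta'$ in column $j$ is carried out by the differential operator $\det\partial_{Z_j}$. Thus
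\begin{equation}
\label{eq:cS}
\Exp\abs{c_S}^2=\Bigl(\prod_j\det\partial_{Z_j}\Bigr)\prod_iD\bigl(\Phi(Z_j):j\in S_i\bigr)\,.
\end{equation}
If each $S_i$ has size $d$ but some column occurs fewer than $d$ times, the right side vanishes. So we may sum~\eqref{eq:cS} over the $S_i$ independently.

Now fix $L\ge d$, let $n=mL$, and divide the columns into $L$ groups of size $m$. In~\eqref{eq:bessel}, keep only those $S$ for which each $S_i$ meets each group at most once. Let $W_l$ be the sum of the $Z_j$ in group $l$, and put
\[
p(W_1,\dots,W_L)=\sum_{l_1<\dots<l_d}D\bigl(\Phi(W_{l_1}),\dots,\Phi(W_{l_d})\bigr)\,.
\]
By multilinearity, the retained terms add up to $\prod_l(\det\partial_{W_l})^m\,p^n$. Lemma~\ref{lem:cayley} in Appendix~\ref{app:cayley} turns this into an integral, and gives
\begin{equation}
\label{eq:integral}
\Exp f\ge(m!)^{dL}\int_{\U(d)^L}\varphi(U)^m\,dU\,,
\qquad\text{where}\quad\varphi(W)=\frac{p(W)^L}{\prod_l\det W_l}\,.
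\end{equation}

We claim that $\varphi$ has the form required by~\eqref{eq:FW}. Write $\Phi(Z)=\sum_kB_kZB_k^\dagger$, and let $\omega=\sum_\sigma(-1)^\sigma e_{\sigma1}\otimes\dots\otimes e_{\sigma d}$. Since $D(A_1,\dots,A_d)=\langle\omega,(A_1\otimes\dots\otimes A_d)\omega\rangle$, each term of $p$ is a sum of expressions
\[
\langle\omega',(W_{l_1}\otimes\dots\otimes W_{l_d})\,\omega'\rangle\,,\qquad\omega'=(B_{k_1}^\dagger\otimes\dots\otimes B_{k_d}^\dagger)\,\omega\,.
\]
So $p(W)=\langle v_0,\pi_0(W)v_0\rangle$, where $\pi_0$ is a direct sum of tensor products of defining representations of the factors of $G=\GL(d)^L$. Take $\pi=\pi_0^{\otimes L}\otimes\prod_l\det_l^{-1}$ and $v=v_0^{\otimes L}$. Then $\varphi(W)=\langle v,\pi(W)v\rangle$, and the right side of~\eqref{eq:FW} is $\inf_g\varphi(g^\dagger g)$.

It remains to bound $\varphi$ on positive definite matrices. We have $\det\Phi(W_l)\ge K^d\det W_l$. Applying~\eqref{eq:garding} to each term of $p$, and then AM--GM across the terms, gives
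\[
p(W)\ge L(L-1)\cdots(L-d+1)\;K^d\prod_l(\det W_l)^{1/L}\,.
\]
For large enough $L$, this implies $\varphi\ge(L^dK^d\e^{-\gamma/2})^L$. By~\eqref{eq:FW}, the integral in~\eqref{eq:integral} is then at least $(LK)^{nd}\e^{-\gamma n}$ for infinitely many $m$. Since $(m!)^LL^n\ge n!$, the bound follows.
\end{proof}

\section{From moments to typical values}
\label{sec:typical}

By itself, Lemma~\ref{lem:moments} shows only that $f$ is large with probability $\e^{-O(\gamma n)}$. We cannot apply a concentration inequality to $\log f$, since a single unlucky row could make the determinant vanish. Instead we allow a few spare rows. The next lemma is in the spirit of the blowing-up lemma~\cite{AGK}.

\begin{lemma}
\label{lem:spare}
Let $\D$ be as in Section~\ref{sec:moments}. There is a constant $p_0>0$, depending only on $\D$, such that the following holds for every $0<\lambda<1/2$. Draw $n+R$ independent block rows of length $n$, where $R=\lceil6\lambda n/p_0\rceil$. Along an infinite sequence of $n$, with probability tending to $1$, some $n$ of these rows form a matrix $Y'$ with
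\[
\abs{\det Y'}^2\ge(n!\,K^n)^d\,\e^{-4\lambda n}\,.
\]
\end{lemma}

\begin{proof}
Put $B=4/\lambda^2$, $s=\lambda/(16B)$ and $\gamma=\lambda s/48$. Let $n$ be as in Lemma~\ref{lem:moments}, and let $f$ be the squared determinant of the first $n$ rows. With $\mu=\Exp f$, we have $\Exp f^2\le\e^{3\gamma n}\mu^2$. For $I\subseteq[n]$, let $f_I$ be the expectation of $f$ over the rows in $I$, with the other rows held fixed. Define
\[
F=\sum_I\lambda^{\abs I}(1-\lambda)^{n-\abs I}f_I\,,\qquad G=\log F\,.
\]
Then $\Exp F=\mu$ and $\Exp F^2\le\Exp f^2$.

We first show that $G$ is concentrated. Let $\Exp_i$ denote expectation over row $i$, and observe that $F\ge\lambda\Exp_iF$. So $E_i=\log(F/\Exp_iF)$ satisfies $E_i\ge\log\lambda$ and $\Exp_i\e^{E_i}=1$, whence $\Exp_i\e^{\abs{E_i}}\le2/\lambda$. As $G-\Exp_iG=E_i-\Exp_iE_i$, we get $\Exp_i\e^{\abs{G-\Exp_iG}}\le B$. By Jensen's inequality, the Doob martingale differences $\Delta_i$ of $G$ obey the same bound $\Exp\e^{\abs{\Delta_i}}\le B$, conditionally on the earlier rows. Consequently
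\[
\operatorname{Var}G\le2Bn\qquad\text{and}\qquad\log\Exp F^s\le s\Exp G+s^2Bn\,.
\]
The function $s\mapsto\log\Exp F^s$ is convex. Comparing its values at $s$, $1$ and $2$ gives $\log\Exp F^s\ge s\log\mu-3\gamma n$. Hence
\[
\Exp G\ge\log\mu-(sB+3\gamma/s)n=\log\mu-\lambda n/8\,,
\]
and by Chebyshev's inequality $F\ge\mu\e^{-\lambda n/4}$ with probability tending to $1$.

By the Chernoff bound, the terms of $F$ with $\abs I>3\lambda n$ have total expectation at most $\mu\e^{-\lambda n}$. With probability tending to $1$, they therefore add up to at most $\mu\e^{-\lambda n/2}$. When both events occur and $n$ is large, some $I$ with $\abs I\le3\lambda n$ has $f_I\ge\mu\e^{-\lambda n/2}$.

Discard the rows in $I$, and fill their places one at a time from the $R$ spare rows. At each stage, let $Z$ be the expected squared determinant given the rows now in place. If we insert a fresh row, this becomes a nonnegative random variable $Z'$ with mean $Z$. It is a polynomial of degree $2d$ in the real and imaginary parts of that row. By Lemma~\ref{lem:hyper} and the Paley--Zygmund inequality, $\Pr[Z'\ge Z/2]\ge p_0$ for some $p_0>0$ that depends only on $\D$. Keep the row if $Z'\ge Z/2$, and discard it otherwise. With probability tending to $1$, the $R$ trials fill all $\abs I\le3\lambda n$ places. The resulting matrix satisfies
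\[
\abs{\det Y'}^2\ge2^{-3\lambda n}f_I\ge\mu\e^{-3\lambda n}\,,
\]
and $\gamma\le\lambda$ completes the proof.
\end{proof}

The input matrix must be fixed before the $\rho_{ij}$ are drawn, so it cannot know which rows to keep. We give it $R$ extra columns that can absorb any $R$ rows at a small cost.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The hypotheses imply $K>0$. Let $\lambda$ be small, take $n$ and $R$ from Lemma~\ref{lem:spare}, and put $N=n+R$. We build a random $N\times N$ matrix $A$ whose first $n$ columns are all $1$s. Each row $i$ ranks the other $R$ columns in an independent, uniformly random order; let $r_{ij}\in[R]$ be the rank it gives to column $j$. For these columns set $\sqrt{A_{ij}}=w_{ij}/r_{ij}$, where the $w_{ij}$ are independent and uniform in $(0,1]$. Each row has total weight less than $2$ in the extra columns, so
\begin{equation}
\label{eq:perm-upper}
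\perm A\le\binom NR\,2^R\,n!\,.
\end{equation}

Reveal the blocks in the first $n$ columns. Suppose that Lemma~\ref{lem:spare} provides a matrix $Y'$, and let $i_1,\dots,i_R$ be the rows it does not use. Let these rows choose extra columns $j_1,\dots,j_R$ in turn, each taking its highest-ranked column among those still free. When $k$ columns are free, the rank $r_s=r_{i_sj_s}$ has mean $(R+1)/(k+1)$. Hence
\[
\Exp\sum_s\log r_s\le\log\frac{(R+1)^R}{(R+1)!}\le2R\,.
\]
These choices are independent of the $w_{ij}$ and of the blocks in the extra columns.

View $\det M(A)$ as a polynomial in the variables $w_s=w_{i_sj_s}$. It has degree at most $d$ in each. A term that contains $w_s^d$ uses up block row $i_s$ and block column $j_s$, so the coefficient of $\prod_sw_s^d$ is
\[
a_0=\pm\det Y'\;\prod_sr_s^{-d}\det\rho_{i_sj_s}\,.
\]
More generally, let $a_s$ be the coefficient of $\prod_{t>s}w_t^d$, so that $a_R=\det M(A)$. Then $a_s/a_{s-1}$ is a monic polynomial of degree $d$ in $w_s$, whose coefficients do not depend on $w_s$. Write $\log^-x=\max(0,-\log x)$. For every complex $z$ we have $\int_0^1\log^-\abs{w-z}\,dw<2$. Factoring the polynomial therefore gives $\Exp\log^-\abs{a_s/a_{s-1}}\le2d$.

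Altogether, $\log\abs{\det M(A)}\ge\log\abs{\det Y'}-\Lambda$, where
\[
\Lambda=\sum_s\Bigl(d\log r_s+\log^-\abs{\det\rho_{i_sj_s}}+\log^-\abs{a_s/a_{s-1}}\Bigr)
\]
is nonnegative and has mean at most $CR$, for a constant $C$ that depends only on $\D$. By Markov's inequality, for large $n$ we have, with probability at least $1-\eps$,
\[
X(A)\ge n!\,K^n\exp\left(-4\lambda n-4CR/\eps\right)\,.
\]
Now compare this with~\eqref{eq:perm-upper}. Since $R/n\to6\lambda/p_0$, a small enough $\lambda$ gives $X(A)\ge(K\e^{-\eps})^N\perm A$. By averaging, some fixed choice of $A$ does at least as well.
\end{proof}

We can now put the two halves together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\theta^{-1/2}$. If $\Exp\log\abs{\det\rho}=-\infty$, then by the law of large numbers $X$ is less than $b^{-n}$ on the identity matrix with probability tending to $1$. Otherwise $K>0$. If $K>b$, apply Theorem~\ref{thm:dense} with $\eps\to0$.

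If $K\le b$, Lemma~\ref{lem:basis} lets us assume that $\Exp\norm\rho^2\le b^2$, and the distribution remains symmetric. Applying Theorem~\ref{thm:sparse} to $\rho/b$ gives $\{0,1\}$ matrices with
\begin{equation}
\label{eq:half}
\Exp\sqrt{X(A)}\le(b\theta)^n\sqrt{\perm A}=b^{-n}\sqrt{\perm A}\,.
\end{equation}
By Markov's inequality, $\Pr[X(A)\ge b^{-n}\perm A]\le b^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
If $K=0$, then $X$ vanishes on the identity matrix. If $K>b$, then Lemma~\ref{lem:moments} and the convexity of $s\mapsto\log\Exp f^s$ give
\[
\Exp X(J_n)=\Exp f^{1/d}\ge n!\,K^n\e^{-3\gamma n}\,,
\]
which exceeds $b^n\perm J_n$ for small $\gamma$. If $0<K\le b$, take $A$ as in~\eqref{eq:half}. H\"older's inequality gives
\[
\frac{\Exp[X^2]}{\Exp[X]^2}\ge\frac{\Exp[X]}{\Exp[\sqrt X]^2}\,,
\]
and this is at least $b^n$ whenever $\Exp[X]\ge b^{-n}\perm A$.
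\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Enlarging the algebra improves the Cayley estimator without limit, but we cannot compute that estimator. We can compute the block determinant over any algebra, but its error stays above a fixed exponential. The steady gains from the reals to the complex numbers to the quaternions are thus not the start of a sequence that converges to an approximation scheme.

Our results have definite limits. Theorem~\ref{thm:main} assumes independent entries with a fixed distribution. Theorems~\ref{thm:unitary} and~\ref{thm:sparse} let the dimension grow with $n$, but they assume unitarity or the customary normalization. We do not know what happens for entries that are both correlated and far from unitary. Nor do we rule out a polynomial-time notion of determinant that is genuinely different from~\eqref{eq:X}. In particular, we make no claim about the symmetrized determinant.

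It would also be good to know the true constant. The unit quaternions are extremal for the bound in Proposition~\ref{prop:haar}, and it is natural to ask whether they give the best worst-case ratio among all distributions with independent entries.

\appendix

\section{Moments of polynomials}
\label{app:hyper}

The following form of Bonami's lemma is standard; see, e.g.,~\cite{MOO}. Here $\norm\cdot_p$ is the $L^p$ norm of a random variable.

\begin{lemma}
\label{lem:hyper}
Let $\D$ have finite moments, and fix $k\ge1$ and $1\le p<\infty$. There is a constant $C$ such that every real polynomial $P$ of degree at most $k$, in the real and imaginary parts of any number of independent samples from $\D$, satisfies $C^{-1}\norm P_2\le\norm P_p\le C\norm P_2$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $1,e_1,\dots,e_t$ in $L^2(\D)$ for the polynomials of degree at most $k$ in one sample. Let $\kappa^2=1+\sum_\alpha\norm{e_\alpha}_4^2$. Then $P$ is a combination of products of basis elements, each involving at most $k$ distinct samples. We show that if at most $r$ samples are involved in each product, then $\norm P_4\le B\norm P_2$ with $B=(2\kappa)^r$.

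Use induction on the number of samples. Write $P=P_0+P_1$, where $P_1=\sum_\alpha e_\alpha(\rho)Q_\alpha$, and where $P_0$ and the $Q_\alpha$ do not depend on the last sample $\rho$. The induction hypothesis and Cauchy--Schwarz give $\norm{P_0}_4\le B\norm{P_0}_2$ and $\norm{P_1}_4\le\frac B2\norm{P_1}_2$. Since $\Exp P_0^3P_1=0$,
\[
\Exp P^4\le\Exp P_0^4+8\Exp P_0^2P_1^2+3\Exp P_1^4\le B^4\bigl(\norm{P_0}_2^2+\norm{P_1}_2^2\bigr)^2=B^4\norm P_2^4\,.
\]
Applying this to $P^2,P^4,\dots$ bounds all higher norms. The inequality $\norm P_2\le\norm P_1^{1/3}\norm P_4^{2/3}$ bounds the lower ones.
\end{proof}

\section{Cayley's operator as an integral}
\label{app:cayley}

Cayley's identity states that $(\det\partial_W)\det(W)^s=s(s+1)\cdots(s+d-1)\det(W)^{s-1}$; see, e.g.,~\cite{CSS}. Hence
\[
\gamma_m:=(\det\partial_W)^m\det(W)^m=\prod_{j=0}^{d-1}\frac{(m+j)!}{j!}\ge(m!)^d\,.
\]

\begin{lemma}
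\label{lem:cayley}
For every polynomial $P$ in the entries of a $d\times d$ matrix $W$,
\[
(\det\partial_W)^mP\,\Big|_{W=0}=\gamma_m\int_{\U(d)}P(U)\det(U)^{-m}\,dU\,.
\]
\end{lemma}

\begin{proof}
Let $\bar P(W)=\int P(UW)\det(U)^{-m}\,dU$. By invariance of the Haar measure, $\bar P(W)=\bar P(1)\det(W)^m$ for unitary $W$. Both sides are polynomials in the entries of $W$, so this holds for all $W$. By the chain rule, $(\det\partial_W)^m[P(UW)]$ at $W=0$ equals $\det(U)^m$ times $(\det\partial_W)^mP$ at $W=0$. Applying $(\det\partial_W)^m$ to both expressions for $\bar P$ gives the result.
\end{proof}

\end{document}
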